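\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\K}{\mathrm K}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Tri}{\mathfrak T}
\newcommand*{\Rcat}{\mathfrak R}
\newcommand*{\Boot}{\mathcal B}
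\newcommand*{\mx}{\mathfrak m}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\res}{\mathrm{res}}
\newcommand*{\ind}{\mathrm{ind}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Classification for groups with cyclic Sylow subgroups]{Classification up to equivariant KK-equivalence for finite groups with cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the objects of the equivariant bootstrap class of any finite cyclic group and, more generally, of any finite group with cyclic Sylow subgroups. The invariant consists of the equivariant \(\K\)-theory for all subgroups and one class in an \(\Ext^2\)-group, and we determine its range. This classifies the outer actions of these groups on Kirchberg algebras that lie in the bootstrap class. For an arbitrary finite group, the invariant becomes complete exactly when the primes with non-cyclic Sylow subgroups are inverted.
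\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A classification of group actions on \(\Cst\)-algebras needs an analytic theorem and an algebraic one. The analytic theorem turns an equivalence in equivariant Kasparov theory into a conjugacy. The algebraic theorem recognises such equivalences from \(\K\)-theoretic data. For outer actions of a finite group~\(G\) on Kirchberg algebras, Gabe and Szab\'o~\cite{GS} have proved the analytic theorem. Here we prove the algebraic one for the equivariant bootstrap class~\(\Boot^G\) of every finite group with cyclic Sylow subgroups. This includes all finite cyclic groups.

K\"ohler~\cite{Koehler} proved a Universal Coefficient Theorem for groups of prime order, and Meyer~\cite{Meyer:actions} worked out its consequences for actions on Kirchberg algebras. Meyer and Nadareishvili treated cyclic groups of square-free order in~\cite{MN2}, and arbitrary finite groups after inverting the group order in~\cite{MN1}. Izumi~\cite{Izumi} classified actions with the Rokhlin property. None of these results covers the whole bootstrap class of the cyclic group of order four. For any finite group, Dell'Ambrogio~\cite{DA} organised the groups \(\K_i^H(A)\cong\K_i(A\rtimes H)\), \(H\le G\), into Mackey modules \(F_0(A)\) and~\(F_1(A)\), and constructed a spectral sequence for~\(\KK^G\). These modules often have infinite projective dimension, and they are not a complete invariant.

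Our starting point is the method of Bentmann and Meyer~\cite{BM}, which builds on ideas of Bousfield~\cite{Bousfield} and Wolbert~\cite{Wolbert} and was developed further in~\cite{Meyer:II}. They supplement a homological invariant by an obstruction class in an \(\Ext^2\)-group, and show that the result is complete for objects of projective dimension two. We show that this hypothesis may be replaced by one that allows infinite projective dimension. Call~\(A\) \emph{even} if \(F_1(A)=0\). Any~\(A\) is the cone of a map between even objects. This yields an exact sequence with four terms and hence a class
\[
\delta(A)\in\Ext^2\bigl(F_0(A),F_1(A)\bigr).
\]
For certain cones, Bentmann and Meyer compute their obstruction class by such a sequence; we use it as the definition. The triple \(F\delta(A)=(F_0(A),F_1(A),\delta(A))\) turns out to be a complete invariant if and only if all \emph{even} objects have projective dimension at most one.

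The main work is to verify this condition. For a Mackey module~\(M\), a cyclic subgroup \(H=\langle\sigma\rangle\) and a character~\(\chi\) of~\(H\) with kernel~\(H'\), there is a complex of period four,
\[
\dotsb\to M(H)\xrightarrow{1-\chi}M(H)\xrightarrow{\res}M(H')\xrightarrow{1-\sigma}M(H')\xrightarrow{\ind}M(H)\to\dotsb.
\]
We denote its cohomology by~\(\Gamma^*(M)\). Let~\(G\) have cyclic Sylow subgroups. We prove:
\begin{enumerate}
\item a Mackey module has projective dimension at most one if and only if all these complexes are exact, and this happens for \(F_0(A)\) if~\(A\) is even;
\item for \(A,B\) in~\(\Boot^G\), every isomorphism \(F\delta(A)\cong F\delta(B)\) lifts to a \(\KK^G\)-equivalence;
\item a triple \((M_0,M_1,\delta)\) with countable modules \(M_0\) and~\(M_1\) comes from an object of~\(\Boot^G\) if and only if~\(\delta\) induces isomorphisms \(\Gamma^j(M_0)\cong\Gamma^{j+2}(M_1)\) for all \(j\) and all \(H'\le H\).
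\end{enumerate}
No finite generation is assumed. The condition in~(3) resembles the property of a fundamental class in Tate's theorem in class field theory~\cite{Tate}.

Together with~\cite{GS}, this classifies the pointwise outer actions on Kirchberg algebras in~\(\Boot^G\), up to cocycle conjugacy in the stable case and up to conjugacy in the unital case. As an example, we list a family of actions of cyclic \(p\)-groups on Cuntz algebras. We also show that a stable action as above is cocycle conjugate to a quasi-free action on a graph \(\Cst\)-algebra exactly when all the groups \(\K_1(A\rtimes H)\) are free. Invertible \(\KK^G\)-classes are also among the data in the recent classification of strongly outer actions on stably finite algebras~\cite{SF}.

For a general finite group, (1)--(3) hold for objects and modules on which the primes with non-cyclic Sylow subgroups act invertibly. For instance, it suffices to invert~\(2\) for the alternating group~\(A_5\). We prove that \(F\delta\) is incomplete if one of these primes is not inverted. We do not know a complete invariant of this kind at those primes, even for the quaternion group.

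Statement~(1) has predecessors in integral representation theory. One is the theorem of Rim~\cite{Rim} on cohomologically trivial modules. Another is the existence of short resolutions by summands of permutation modules for groups with cyclic Sylow subgroups, see Endo--Miyata~\cite{EM}, Arnold~\cite{Arnold} and Katsura~\cite{Katsura:perm}. Katsura~\cite{Katsura:actions} used the latter to lift actions of these groups from \(\K\)-theory to Kirchberg algebras. Our proof was guided by these results and by an analogy with cluster tilting for curve singularities~\cite{BIKR}. Periodic complexes that detect finite projective dimension also appear in \cite{Koehler,DSS}.

\subsection{Outline}

Section~\ref{sec:lifting} treats obstruction classes in triangulated categories. Section~\ref{sec:finite} introduces Mackey modules and the periodic complexes above. Section~\ref{sec:dimension} proves the bound on the projective dimension. Section~\ref{sec:classify} contains the classification theorem and its converse, and Section~\ref{sec:Kirchberg} the applications to Kirchberg algebras.

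\section{Lifting through even presentations}
\label{sec:lifting}

We work in a special case of the framework of~\cite{MeyerNest}. Let~\(\Tri\) be a triangulated category with countable direct sums and a natural isomorphism \(A[2]\cong A\). Fix an object~\(T\) and put \(F_0(A)=\Tri(T,A)\) and \(F_1(A)=F_0(A[1])\). These are right modules over the ring \(\Tri(T,T)\). We assume:
\begin{enumerate}[label=(T\arabic*)]
\item \(F_0\) has countable values and commutes with countable direct sums;
\item \(F_1(T)=0\);
\item\label{T3} if \(F_0(A)=F_1(A)=0\), then \(A\cong0\).
\end{enumerate}
An exact triangle gives a six-term exact sequence of modules. By~\ref{T3}, a morphism is invertible if it induces isomorphisms on \(F_0\) and~\(F_1\).

We call a retract~\(P\) of a countable direct sum of copies of~\(T\) \emph{projective}. Then \(F_1(P)=0\) and
\[
\Tri(P,B)\cong\Hom\bigl(F_0(P),F_0(B)\bigr)\qquad\text{for all }B.
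\]
Idempotents split in~\(\Tri\), so every countable projective module is of the form~\(F_0(P)\). Conversely, if \(F_1(E)=0\) and \(F_0(E)\) is projective, then an isomorphism \(F_0(P)\cong F_0(E)\) lifts to an isomorphism \(P\cong E\).

\subsection{The obstruction class}

\begin{definition}
An object~\(E\) is \emph{even} if \(F_1(E)=0\). An \emph{even presentation} of~\(A\) is an exact triangle \(E_1\to E_0\to A\to E_1[1]\) with even \(E_0\) and~\(E_1\).
\end{definition}

An even presentation gives an exact sequence
\begin{equation}
\label{eq:four}
0\to F_1(A)\to F_0(E_1)\to F_0(E_0)\to F_0(A)\to0.
\end{equation}
Any surjection from a countable projective module onto \(F_0(A)\) is induced by a morphism \(P\to A\) with projective~\(P\). Its fibre is even by the six-term sequence. So every object has an even presentation with projective~\(E_0\).

\begin{lemma}
\label{lem:delta}
The class \(\delta(A)\in\Ext^2(F_0(A),F_1(A))\) of~\eqref{eq:four} does not depend on the even presentation. If \(f\colon A\to A'\) is a morphism, then \(F_1(f)\,\delta(A)=\delta(A')\,F_0(f)\).
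\end{lemma}

\begin{proof}
Take an even presentation of~\(A\) with projective~\(E_0\) and any even presentation of~\(A'\). Let \(\delta\) and~\(\delta'\) be the resulting classes. Since \(F_0(E_0')\to F_0(A')\) is onto, the composite \(E_0\to A\to A'\) lifts to~\(E_0'\). Complete this to a morphism of triangles. It induces a morphism between the sequences~\eqref{eq:four}, so that \(F_1(f)\,\delta=\delta'\,F_0(f)\). The case \(f=\id_A\) gives the first claim, and the second follows.
\end{proof}

\begin{definition}
A \emph{triple} \((M_0,M_1,\delta)\) consists of two countable modules and a class \(\delta\in\Ext^2(M_0,M_1)\). A morphism to \((M_0',M_1',\delta')\) is a pair of module maps \(f_i\colon M_i\to M_i'\) with \(f_1\delta=\delta'f_0\). Let \(F\delta\) be the functor \(A\mapsto(F_0(A),F_1(A),\delta(A))\).
\end{definition}

Given a triple, choose an extension \(\Omega\into Q\prto M_0\) with countable projective~\(Q\). Under \(\Ext^2(M_0,M_1)\cong\Ext^1(\Omega,M_1)\), the class~\(\delta\) corresponds to an extension \(M_1\into N\prto\Omega\). We call~\(N\) a \emph{core} of the triple. The cores of \(F\delta(A)\) are the modules \(F_0(E_1)\) for even presentations of~\(A\) with projective~\(E_0\).

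\subsection{Classification}

The next lemma is a special case of the Universal Coefficient Theorem in~\cite{MeyerNest}.

\begin{lemma}
\label{lem:UCT}
Any countable module of projective dimension at most one is isomorphic to \(F_0(E)\) for an even object~\(E\). If~\(E\) is even and \(F_0(E)\) has projective dimension at most one, then there are exact sequences
\[
\Ext^1\bigl(F_0(E),F_1(B)\bigr)\into\Tri(E,B)\prto\Hom\bigl(F_0(E),F_0(B)\bigr)
\]
for all~\(B\). In particular, the second map is bijective if~\(B\) is even.
\end{lemma}

\begin{proof}
For the first claim, lift a projective resolution of length one to a morphism between projective objects and take its cone. For the second claim, take an even presentation \(E_1\to E_0\to E\to E_1[1]\) with projective~\(E_0\). Then \(F_0(E_1)\) is projective, and hence so is~\(E_1\). Now apply \(\Tri(-,B)\) to this triangle.
\end{proof}

\begin{theorem}
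\label{the:abstract}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ab:a} \(F_0(E)\) has projective dimension at most one for every even object~\(E\);
\item\label{ab:b} \(F\delta(A)\cong F\delta(B)\) implies \(A\cong B\).
\end{enumerate}
If they hold, then \(F\delta\) is full and every lift of an isomorphism is invertible. Moreover, a triple is isomorphic to some \(F\delta(A)\) if and only if one, equivalently each, of its cores has projective dimension at most one.
\end{theorem}

\begin{proof}
Assume~\ref{ab:a} and let \((f_0,f_1)\colon F\delta(A)\to F\delta(A')\) be a morphism. Choose even presentations
\[
E\xrightarrow{\varphi}P\to A\to E[1],\qquad E'\xrightarrow{\varphi'}P'\to A'\to E'[1]
\]
with projective \(P\) and~\(P'\). Let \(\Omega\) and~\(\Omega'\) be the images of \(F_0(\varphi)\) and \(F_0(\varphi')\). Let \(\varepsilon\) and~\(\varepsilon'\) be the classes of the extensions
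\[
F_1(A)\into F_0(E)\prto\Omega,\qquad F_1(A')\into F_0(E')\prto\Omega'.
\]
Lift~\(f_0\) to \(g_0\colon F_0(P)\to F_0(P')\), and let \(\bar g\colon\Omega\to\Omega'\) be the restriction of~\(g_0\). The isomorphism \(\Ext^1(\Omega,F_1(A'))\cong\Ext^2(F_0(A),F_1(A'))\) maps \(f_1\varepsilon\) to \(f_1\delta(A)\) and \(\varepsilon'\bar g\) to \(\delta(A')f_0\). Hence \(f_1\varepsilon=\varepsilon'\bar g\). So there is \(g_1\colon F_0(E)\to F_0(E')\) such that \((f_1,g_1,\bar g)\) is a morphism of extensions.

By Lemma~\ref{lem:UCT}, the functor~\(F_0\) is fully faithful on even objects. Thus \(g_1\) and~\(g_0\) lift to \(\hat g_1\colon E\to E'\) and \(\hat g_0\colon P\to P'\) with \(\varphi'\hat g_1=\hat g_0\varphi\). Complete these to a morphism of triangles by \(f\colon A\to A'\). Then \(F_0(f)=f_0\) because \(F_0(P)\to F_0(A)\) is onto, and \(F_1(f)=f_1\) because \(F_1(A')\to F_0(E')\) is injective. So \(F\delta\) is full. If \(f_0\) and~\(f_1\) are invertible, then so is~\(f\). This gives~\ref{ab:b}.

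All cores of \(F\delta(A)\) have projective dimension at most one by~\ref{ab:a}. Conversely, let a triple have a core~\(N\) of projective dimension at most one. Lemma~\ref{lem:UCT} lifts the composite \(N\to\Omega\to Q\) to a morphism between even objects. By Lemma~\ref{lem:delta}, its cone realises the triple.

Now assume that~\ref{ab:a} fails for an even object~\(E\). Choose even presentations \(E_1\to P_0\to E\to E_1[1]\) and \(E_2\to P_1\to E_1\to E_2[1]\) with projective \(P_0\) and~\(P_1\). Let~\(A\) be the cone of the composite \(P_1\to E_1\to P_0\). Then \(F_0(A)\cong F_0(E)\) and \(F_1(A)\cong F_0(E_2)\), and \(\delta(A)\) is the class of
\[
0\to F_0(E_2)\to F_0(P_1)\to F_0(P_0)\to F_0(E)\to0.
\]
This class is non-zero, since otherwise \(F_0(E_1)\) would be projective. The octahedral axiom gives an exact triangle \(E_2[1]\to A\to E\to E_2[2]\) such that \(P_0\to E\) factors through \(A\to E\). Therefore \(F_0(A)\to F_0(E)\) is onto, and the shifted morphism \(E_2\to A[1]\) is an isomorphism on~\(F_0\). Since \(\delta(E_2)=0\), Lemma~\ref{lem:delta} gives \(\delta(A[1])=0\).

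Let \(B=E\oplus E_2[1]\). Both \(B\) and~\(B[1]\) are cones of zero maps between even objects, so \(\delta(B)=0\) and \(\delta(B[1])=0\). Hence \(F\delta(A[1])\cong F\delta(B[1])\). But \(A\not\cong B\) because \(\delta(A)\neq0\). So~\ref{ab:b} fails.
\end{proof}

\section{Kasparov theory for finite groups}
\label{sec:finite}

Let~\(G\) be a finite group. The category \(\KK^G\) of separable \(G\)-\(\Cst\)-algebras is triangulated and has countable direct sums, see~\cite{MeyerNest:BC}. Let~\(\Boot^G\) be the localising subcategory generated by \(\Cont(G/H)\) for \(H\le G\). This is the \emph{equivariant bootstrap class}: it consists of the actions that are \(\KK^G\)-equivalent to one on a type~I \(\Cst\)-algebra, see \cite{DEM,MN1}.

\subsection{Mackey modules}

Let~\(\Rcat_G\) be the category of finite \(G\)-sets with morphism groups
\[
\Rcat_G(X,Y)=\KK^G_0\bigl(\Cont(X),\Cont(Y)\bigr)\cong\K^0_G(X\times Y).
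\]
The composition is the convolution \((VW)_{x,z}=\bigoplus_y W_{x,y}\otimes V_{y,z}\) of equivariant vector bundles. The corresponding odd \(\KK^G\)-groups vanish. Put
\[
X_G=\bigsqcup_{H\le G}G/H,\qquad T=\Cont(X_G),\qquad\Lambda=\Rcat_G(X_G,X_G).
\]
A right \(\Lambda\)-module is the same as an additive contravariant functor~\(M\) from~\(\Rcat_G\) to Abelian groups. These are the Mackey modules over the representation ring functor studied in~\cite{DA}; we just call them \emph{modules}. We write \(M(H)\) for \(M(G/H)\). These groups carry restriction, induction and conjugation maps and an action of the representation ring~\(R(H)\). The projective module \(P_H=\Rcat_G(-,G/H)\) satisfies \(\Hom(P_H,M)\cong M(H)\). For a \(G\)-\(\Cst\)-algebra~\(A\), the module \(F_i(A)=\KK_i^G(T,A)\) has the entries
\[
F_i(A)(H)\cong\K_i^H(A)\cong\K_i(A\rtimes H),
\]
with the usual operations. The pair \((\Boot^G,T)\) satisfies (T1)--(T3).

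We also use a localised version. For \(m\ge1\), let \(\Boot^G_m\subseteq\Boot^G\) consist of the objects~\(A\) for which~\(m\) acts invertibly on \(F_0(A)\) and \(F_1(A)\). Thus \(\Boot^G_1=\Boot^G\). Let~\(U\) be the UHF-algebra of type~\(m^\infty\) with the trivial action; this is~\(\C\) for \(m=1\). The Milnor sequence gives \(\KK^G_i(T\otimes U,A)\cong F_i(A)\) for \(A\) in~\(\Boot^G_m\). So \((\Boot^G_m,T\otimes U)\) satisfies (T1)--(T3), with endomorphism ring \(\Lambda[1/m]\). The \(\Ext\)-groups of two \(\Lambda[1/m]\)-modules are the same over \(\Lambda\) and over \(\Lambda[1/m]\), so we get the same invariant~\(F\delta\).

\begin{lemma}
\label{lem:symmetric}
The ring~\(\Lambda\) is a free Abelian group of finite rank, \(\Lambda\cong\Hom_\Z(\Lambda,\Z)\) as bimodules, and \(\Lambda\otimes\Q\) is semisimple.
\end{lemma}

\begin{proof}
The irreducible equivariant bundles on \(X_G\times X_G\) form a basis of~\(\Lambda\). It is permuted by the anti-involution \((V^\dagger)_{x,y}=\overline{V_{y,x}}\). Let \(\tau(V)\) be the dimension of the space of invariant sections of~\(V\) over the diagonal. Then \(\tau(VW)=\tau(WV)\) and \(\tau(V^\dagger W)=\dim\Hom_G(V,W)\). So \((x,y)\mapsto\tau(xy)\) is a perfect symmetric pairing, which gives the bimodule isomorphism. Left multiplication is a faithful \(^*\)-representation of \(\Lambda\otimes\R\) for the inner product \(\tau(x^\dagger y)\). Hence the radical vanishes.
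\end{proof}

\subsection{Gysin complexes}

Let \(H'\le H\le G\) with cyclic~\(H\). Choose a generator~\(\sigma\) of~\(H\) and a character~\(\chi\) of~\(H\) with kernel~\(H'\). For a module~\(M\), the \emph{Gysin complex} is the periodic cochain complex
\begin{equation}
\label{eq:Gysin}
\dotsb\to M(H)\xrightarrow{1-\chi}M(H)\xrightarrow{\res}M(H')\xrightarrow{1-\sigma}M(H')\xrightarrow{\ind}M(H)\to\dotsb.
\end{equation}
Here~\(\sigma\) acts by conjugation, and the first term displayed has degree~\(0\). The cohomology groups \(\Gamma^j(M)=\Gamma^j_{H,H'}(M)\), \(j\in\Z/4\), do not depend on \(\sigma\) and~\(\chi\) because other choices give maps with the same kernels and images. An extension of modules induces a long exact sequence for~\(\Gamma^*\). Composing two connecting maps, we see that a class \(\delta\in\Ext^2(M_0,M_1)\) induces maps \(\delta_*\colon\Gamma^j(M_0)\to\Gamma^{j+2}(M_1)\).

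\begin{definition}
A module is \emph{acyclic} if all its Gysin complexes are exact. A triple \((M_0,M_1,\delta)\) is \emph{fundamental} if~\(\delta_*\) is bijective for all \(j\) and all \(H'\le H\) as above.
\end{definition}

\begin{proposition}
\label{pro:Gysin}
If~\(A\) is an even object of~\(\KK^G\), then \(F_0(A)\) is acyclic.
\end{proposition}

\begin{proof}
For now, let~\(A\) be arbitrary. Let~\(H\) act on the unit circle~\(S\) through~\(\chi\). Restriction from the closed disc to~\(S\) and the Thom isomorphism give an exact sequence
\begin{equation}
\label{eq:disc}
\K_i^H(A)\xrightarrow{1-\chi}\K_i^H(A)\xrightarrow{u}\K_i^H(\Cont(S,A))\xrightarrow{\partial}\K_{i+1}^H(A)\xrightarrow{1-\chi}\K_{i+1}^H(A).
\end{equation}
The orbit of \(1\in S\) is \(H/H'\), and its complement is \((0,1)\times H/H'\). Restriction to this orbit gives an exact sequence
\begin{equation}
\label{eq:orbit}
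\K_{i+1}^{H'}(A)\xrightarrow{1-\sigma}\K_{i+1}^{H'}(A)\xrightarrow{v}\K_i^H(\Cont(S,A))\xrightarrow{r}\K_i^{H'}(A)\xrightarrow{1-\sigma}\K_i^{H'}(A).
\end{equation}
The outer maps arise with certain signs and certain choices of generators, which do not affect exactness. By construction, \(r\circ u=\res\).

Let~\(A\) be even. For \(i=0\), the two sequences identify \(\K_0^H(\Cont(S,A))\) with \(\coker(1-\chi)\) through~\(u\) and with \(\ker(1-\sigma)\) through~\(r\). So \(\Gamma^1\) and~\(\Gamma^2\) vanish. For \(i=1\), they show in the same way that \(\partial\circ v\) induces an isomorphism from \(\coker(1-\sigma)\) onto \(\ker(1-\chi)\).

The map \(\partial\circ v\) is given by a class~\(\xi\) in \(\KK_0^H(\Cont(H/H'),\C)\cong R(H')\) that does not depend on~\(A\). That is, \(\partial v(y)=\ind(\xi y)\). For \(A=\C\), this says that \(\ind(\xi R(H'))\) is the kernel of \(1-\chi\) on \(R(H)\). But \(\ind\) maps \(R(H')\) isomorphically onto this kernel. So~\(\xi\) is a unit in \(R(H')\). Multiplication by~\(\xi\) commutes with~\(\sigma\) because~\(H\) is Abelian. Hence we may replace \(\partial\circ v\) by \(\ind\), and \(\Gamma^3\) and~\(\Gamma^0\) vanish as well.
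\end{proof}

\begin{corollary}
\label{cor:acyclic}
Modules of finite projective dimension over \(\Lambda[1/m]\) are acyclic. A triple is fundamental if and only if its cores are acyclic.
\end{corollary}

\begin{proof}
The module \(\Lambda[1/m]=F_0(T\otimes U)\) is acyclic. Hence so are projective modules and, by the long exact sequence, modules of finite projective dimension. For a core~\(N\), the extension \(\Omega\into Q\prto M_0\) gives \(\Gamma^j(M_0)\cong\Gamma^{j+1}(\Omega)\). So~\(\delta_*\) is bijective for all~\(j\) if and only if the connecting maps of \(M_1\into N\prto\Omega\) are bijective. This means that \(\Gamma^*(N)=0\).
\end{proof}

\section{The projective dimension of acyclic modules}
\label{sec:dimension}

The following theorem is purely algebraic. Its modules need not be countable.

\begin{theorem}
\label{the:dimension}
Let~\(G\) be a finite group and \(m\ge1\). Assume that the Sylow \(p\)-subgroups of~\(G\) are cyclic for all primes \(p\nmid m\). Let~\(M\) be an acyclic module on which~\(m\) acts invertibly. Then~\(M\) has projective dimension at most one over~\(\Lambda\). If~\(M\) is free as an Abelian group, then it is projective.
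\end{theorem}

For cyclic groups, we first bound the injective dimension of acyclic modules and then use the self-duality of~\(\Lambda\). The general case follows by Brauer induction.

\subsection{Cyclic groups}

Let~\(G\) be cyclic of order~\(n\). Let~\(s\) be a generator of~\(G\) and~\(t\) a faithful character. Translation by~\(s\) and tensoring with~\(t\) are natural automorphisms of the identity functor on~\(\Rcat_G\). So~\(\Rcat_G\) is linear over the commutative ring \(Z=\Z[t,s]/(t^n-1,s^n-1)\), and~\(\Lambda\) is a \(Z\)-algebra.

The \(G\)-orbits in \(G/H\times G/K\) have stabiliser \(H\cap K\). There are \([G:HK]\) of them, and~\(s\) permutes them transitively. Therefore,
\begin{equation}
\label{eq:Hom}
P_K(H)=\Rcat_G(G/H,G/K)\cong\Z[t,s]\bigm/\bigl(t^{|H\cap K|}-1,\ s^{[G:HK]}-1\bigr).
\end{equation}
A generator~\(g_{H,K}\) is the trivial line bundle on the orbit of \((H,K)\). If \(H\le K\le L\) or \(H\ge K\ge L\), then \(g_{K,L}\,g_{H,K}=g_{H,L}\). If \(H\le K\) has index~\(d\), then convolution gives
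\begin{equation}
\label{eq:norms}
g_{H,K}\,g_{K,H}=\sum_{l=0}^{d-1}t^{l|H|}\quad\text{on }G/K,\qquad
g_{K,H}\,g_{H,K}=\sum_{l=0}^{d-1}s^{l[G:K]}\quad\text{on }G/H.
\end{equation}

\begin{lemma}
\label{lem:resolution}
Let \(H\le G\), let~\(\chi\) be a character of~\(H\), and let \(Y=P_H/(1-\chi)P_H\). If~\(M\) is acyclic, then \(\Ext^j(Y,M)=0\) for all \(j\ge1\).
\end{lemma}

\begin{proof}
Let \(H'=\ker\chi\). By the Yoneda Lemma, there is a periodic complex
\[
C=\bigl(\dotsb\leftarrow P_H\xleftarrow{1-\chi}P_H\leftarrow P_{H'}\xleftarrow{1-\sigma}P_{H'}\leftarrow P_H\leftarrow\dotsb\bigr)
\]
such that \(\Hom(C,M)\) is the complex~\eqref{eq:Gysin} for every module~\(M\). By Lemma~\ref{lem:symmetric}, \(\Hom_\Z(C,\Z)\cong\Hom(C,\Lambda)\), and this is exact by Corollary~\ref{cor:acyclic}. As~\(C\) consists of free Abelian groups of finite rank, it is exact as well. So a truncation of~\(C\) is a projective resolution of~\(Y\), and \(\Ext^j(Y,M)=\Gamma^j_{H,H'}(M)\) for \(j\ge1\).
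\end{proof}

\begin{lemma}
\label{lem:simple}
If~\(M\) is acyclic and~\(S\) is a simple module, then \(\Ext^j(S,M)=0\) for all \(j>n+2\).
\end{lemma}

\begin{proof}
Since~\(S\) is finitely generated over~\(Z\), there is a maximal ideal \(\mx\subseteq Z\) with \(\mx S\neq S\), and then \(\mx S=0\). Let \(\kappa=Z/\mx\); this is a finite field, say of characteristic~\(p\). The ring~\(\Lambda\) is Noetherian, so \(\Ext^j(Y,M)\) commutes with localisation at~\(\mx\) for finitely generated~\(Y\). Localisation does not change \(\Ext^j(S,M)\). For the rest of the proof, \(\Rcat_G\) and all modules are localised at~\(\mx\).

\emph{Step 1: the simple modules.} Let~\(a\) be the order of~\(t\) in~\(\kappa^\times\). It divides~\(n\) and is prime to~\(p\). Write \(n=ap^kc\) with \(p\nmid c\). For \(0\le i\le k\), let~\(H_i\) be the subgroup of order~\(ap^i\).

Suppose that \(G/H\) is a non-zero object of the localised category. By~\eqref{eq:Hom}, \(t^{|H|}\equiv1\) and \(s^{[G:H]}\equiv1\) modulo~\(\mx\). So~\(H\) contains some~\(H_i\) with index~\(d\) prime to~\(p\). Both sums in~\eqref{eq:norms} for \(H_i\le H\) are congruent to~\(d\) and hence invertible. Thus \(G/H\cong G/H_i\). It follows that we may test injectivity of module maps and read off composition factors on the subgroups \(H_0,\dotsc,H_k\).

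Since \(S\neq0\), there is at least one such~\(H\). The order of~\(s\) in~\(\kappa^\times\) is prime to~\(p\) and divides \([G:H]\), which divides~\(p^kc\). So \(s^c\equiv1\). By~\eqref{eq:Hom}, each \(G/H_i\) has a local endomorphism ring with residue field~\(\kappa\). For \(i\neq j\), the sums~\eqref{eq:norms} are congruent to \(p^{|i-j|}\equiv0\), so that \(G/H_i\not\cong G/H_j\). Therefore the simple modules are \(S_0,\dotsc,S_k\), where \(S_i(H_i)=\kappa\) and \(S_i(H_j)=0\) for \(j\neq i\).

\emph{Step 2: a triangular family of modules.} Let \(D=\Z[t,s]/(t^a-1)\) and \(Y_i=P_{H_i}/(1-t^a)P_{H_i}\). Lemma~\ref{lem:resolution} gives \(\Ext^j(Y_i,M)=0\) for \(j\ge1\). Put \(n_i=[G:H_i]=cp^{k-i}\). By~\eqref{eq:Hom}, \(Y_i(H_j)\) is the localisation of
\[
D/(s^{n_{\max(i,j)}}-1).
\]
For \(i<k\), composition with \(g_{H_{i+1},H_i}\) defines a map \(Y_{i+1}\to Y_i\). At~\(H_j\) with \(j>i\), it preserves the generators and is bijective. At~\(H_j\) with \(j\le i\), it is the map
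\[
D/(s^{n_{i+1}}-1)\to D/(s^{n_i}-1)
\]
given by multiplication by \(\nu_i=\sum_{l=0}^{p-1}s^{ln_{i+1}}\), by~\eqref{eq:norms}. This is injective with cokernel \(D/(\nu_i)\). So there is an extension \(Y_{i+1}\into Y_i\prto\Delta_i\), where \(\Delta_i(H_j)\) is the localisation of \(D/(\nu_i)\) for \(j\le i\) and vanishes for \(j>i\). Put \(\Delta_k=Y_k\); all its entries \(\Delta_k(H_j)\) are the localisation of \(D/(s^c-1)\). Then \(\Ext^j(\Delta_i,M)=0\) for \(j\ge2\) and all~\(i\).

Let \(\pi_i=s^c-1\) for \(i<k\) and \(\pi_k=p\). Note that \(\nu_i\equiv p\) modulo \(s^c-1\). So the cokernel of~\(\pi_i\) on \(D/(\nu_i)\) for \(i<k\), and on \(D/(s^c-1)\) for \(i=k\), is the finite ring
\[
\mathbb F_p[t,s]/(t^a-1,\ s^c-1).
\]
An endomorphism of a free Abelian group of finite rank with finite cokernel is injective. Hence~\(\pi_i\) is injective on~\(\Delta_i\). The finite ring above is a product of fields because \(a\) and~\(c\) are prime to~\(p\). So its localisation at~\(\mx\) is~\(\kappa\). We conclude that \(W_i=\Delta_i/\pi_i\Delta_i\) has the composition factors \(S_0,\dotsc,S_i\), each once, and that \(\Ext^j(W_i,M)=0\) for \(j\ge3\).

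\emph{Step 3.} We show by induction on~\(i\) that \(\Ext^j(S_i,M)=0\) for \(j>i+2\). Choose submodules \(W'\subseteq W''\subseteq W_i\) with \(W''/W'\cong S_i\). The composition factors of \(W'\) and \(W_i/W''\) are among \(S_0,\dotsc,S_{i-1}\). So \(\Ext^j(-,M)\) vanishes on these two modules for \(j>i+1\). The exact sequences
\begin{gather*}
\Ext^j(W_i,M)\to\Ext^j(W'',M)\to\Ext^{j+1}(W_i/W'',M),\\
\Ext^{j-1}(W',M)\to\Ext^j(S_i,M)\to\Ext^j(W'',M)
\end{gather*}
give the claim for~\(i\). This finishes the proof because \(k\le n\).
\end{proof}

\begin{proposition}
\label{pro:cyclic}
Let~\(G\) be cyclic and~\(M\) acyclic. Then~\(M\) has projective dimension at most one. It is projective if it is free as an Abelian group.
\end{proposition}

\begin{proof}
Let \(d=n+2\) and \(j>d\). By Lemma~\ref{lem:simple}, \(\Ext^j(Y,M)=0\) for all finite modules~\(Y\). Let~\(Y\) be finitely generated and torsion-free. For \(q\ge1\), the extension \(Y\into Y\prto Y/qY\) shows that multiplication by~\(q\) is injective on \(\Ext^j(Y,M)\). This group is a torsion group because \(\Lambda\otimes\Q\) is semisimple. So it vanishes. Hence \(\Ext^j(Y,M)=0\) for all finitely generated~\(Y\). By Baer's criterion, \(M\) has injective dimension at most~\(d\).

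Any module~\(L\) embeds into \(\Hom_\Z(\Lambda,L)\) by \(x\mapsto(\lambda\mapsto x\lambda)\), and this embedding splits over~\(\Z\). By Lemma~\ref{lem:symmetric}, \(\Hom_\Z(\Lambda,L)\cong L\otimes_\Z\Lambda\). If~\(L\) is free over~\(\Z\), this is a free module and the cokernel of the embedding is again free over~\(\Z\). Thus, if~\(M\) is free over~\(\Z\), we get extensions
\[
L_i\into Q_i\prto L_{i+1},\qquad i\ge0,
\]
with \(L_0=M\) and free modules~\(Q_i\). Then \(\Ext^1(L_1,M)\cong\Ext^{d+1}(L_{d+1},M)=0\). So \(M\into Q_0\) splits, and~\(M\) is projective.

For general~\(M\), choose an extension \(\Omega\into Q\prto M\) with free~\(Q\). Then~\(\Omega\) is acyclic and free over~\(\Z\), and hence projective.
\end{proof}

\subsection{Brauer induction}

\begin{proof}[Proof of Theorem~\ref{the:dimension}]
Let \(I\subseteq R(G)\) be the subgroup generated by the characters induced from cyclic subgroups. For a prime~\(p\), the characters induced from \(p\)-elementary subgroups generate a subgroup of \(R(G)\) of finite index prime to~\(p\), see \cite[Theorem~18]{Serre}. A \(p\)-elementary group is the product of a \(p\)-group and a cyclic group of order prime to~\(p\). So for \(p\nmid m\), the \(p\)-elementary subgroups of~\(G\) are cyclic. Hence \(R(G)/I\) is finite and its order divides a power of~\(m\). We may therefore write
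\[
m^r=\sum_C\ind_C^G(x_C),\qquad x_C\in R(C),
\]
where~\(C\) runs through the cyclic subgroups. This says that the endomorphism~\(m^r\) of \(G/G\) in~\(\Rcat_G\) factors through \(\bigsqcup_C G/C\). Take the product with a variable \(G\)-set and apply~\(M\). Since~\(m\) is invertible on~\(M\), it follows that~\(M\) is a direct summand of \(\bigoplus_C M(G/C\times-)\).

Induction and restriction give functors \(\Ind\colon\Rcat_C\to\Rcat_G\) and \(\Res\colon\Rcat_G\to\Rcat_C\) with natural isomorphisms \(\Ind\Res X\cong G/C\times X\) and \(\Rcat_C(\Res X,Y)\cong\Rcat_G(X,\Ind Y)\). The \(\Rcat_C\)-module \(M_C=M\circ\Ind\) has the entries \(M(H)\) for \(H\le C\), with the same operations as~\(M\). So it is acyclic, and Proposition~\ref{pro:cyclic} applies to it. The functor \(L\mapsto L\circ\Res\) is exact, commutes with direct sums and preserves representable modules. Hence it preserves projective resolutions. It maps~\(M_C\) to \(M(G/C\times-)\). Both claims follow.
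\end{proof}

\section{Classification in the equivariant bootstrap class}
\label{sec:classify}

\begin{theorem}
\label{the:main}
For a finite group~\(G\) and \(m\ge1\), the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} the Sylow \(p\)-subgroups of~\(G\) are cyclic for all primes \(p\nmid m\);
\item\label{main:b} any two objects of \(\Boot^G_m\) with isomorphic invariants~\(F\delta\) are \(\KK^G\)-equivalent.
\end{enumerate}
Assume this. For \(A,B\) in~\(\Boot^G_m\), every morphism \(F\delta(A)\to F\delta(B)\) lifts to \(\KK_0^G(A,B)\), and every lift of an isomorphism is invertible. A triple of countable \(\Lambda[1/m]\)-modules comes from an object of~\(\Boot^G_m\) if and only if it is fundamental.

In particular, if all Sylow subgroups of~\(G\) are cyclic, then \(F\delta\) induces a bijection between the \(\KK^G\)-equivalence classes in~\(\Boot^G\) and the isomorphism classes of fundamental triples.
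\end{theorem}

\begin{proof}
Assume~\ref{main:a}. By Theorem~\ref{the:dimension} and Corollary~\ref{cor:acyclic}, a \(\Lambda[1/m]\)-module is acyclic if and only if it has projective dimension at most one over \(\Lambda[1/m]\). Proposition~\ref{pro:Gysin} now shows that \(\Boot^G_m\) satisfies Theorem~\ref{the:abstract}\ref{ab:a}. That theorem and Corollary~\ref{cor:acyclic} give~\ref{main:b} and all the further claims.

Conversely, assume~\ref{main:b}. By Theorem~\ref{the:abstract}, \(F_0(E)\) has projective dimension at most one over \(\Lambda[1/m]\) for all even~\(E\) in~\(\Boot^G_m\). Let \(\Bbbk=\Z[1/m]\) and let~\(e\) be the exponent of~\(G\).

Let~\(Q\) be a projective \(\Lambda[1/m]\)-module. Its entry \(Q(1)\) at the trivial subgroup is a summand of a direct sum of permutation modules \(\Bbbk[G/H]\). By Shapiro's Lemma, \(\mathrm H^1(G,Q(1))=0\) and \(e\cdot\mathrm H^2(G,Q(1))=0\). Moreover, \(\res\colon Q(G)\to Q(1)^G\) is onto because this holds for each~\(P_H\). Evaluating a projective resolution of length one at the trivial subgroup, we get
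\begin{equation}
\label{eq:exponent}
e\cdot\mathrm H^1\bigl(G,\K_0(E)\bigr)=0\qquad\text{for all even }E\text{ in }\Boot^G_m.
\end{equation}

Let~\(I_G\) be the augmentation ideal of~\(\Bbbk[G]\). Choose a presentation of~\(I_G\) by finitely generated free \(\Bbbk[G]\)-modules. It lifts to a morphism between finite direct sums of copies of \(\Cont(G)\otimes U\). Let~\(A\) be the cone, so that \(\K_0(A)\cong I_G\). The map \(\res\colon\K_1^G(A)\to\K_1(A)\) is injective because \(F_1(A)\) is a submodule of a direct sum of copies of \(F_0(\Cont(G)\otimes U)\).

Choose a projective object~\(P\) and a morphism \(P[1]\to A\) that induces a surjection \(F_0(P)\to F_1(A)\). Let~\(J\) be the kernel of this surjection. The cone~\(E\) of \(P[1]\to A\) is even, and there is an extension
\[
F_0(A)\into F_0(E)\prto J.
\]
Any \(y\in J(1)^G\) is the restriction of some \(\tilde y\in\K_0^G(P)\). The image of~\(\tilde y\) in \(\K_1^G(A)\) restricts to zero and hence vanishes. So \(\tilde y\in J(G)\), and~\(\tilde y\) lifts to \(\K_0^G(E)\). Thus \(\K_0(E)^G\to J(1)^G\) is onto. It follows that
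\[
\Bbbk/|G|\Bbbk\cong\mathrm H^1(G,I_G)\to\mathrm H^1\bigl(G,\K_0(E)\bigr)
\]
is injective. By~\eqref{eq:exponent}, \(|G|\) divides~\(e\) in~\(\Bbbk\). So for \(p\nmid m\), the group~\(G\) has an element whose order is that of a Sylow \(p\)-subgroup. This is~\ref{main:a}.
\end{proof}

\begin{corollary}
\label{cor:even}
Let~\(G\) have cyclic Sylow subgroups. Then~\(F_0\) is an equivalence from the category of even objects in~\(\Boot^G\) onto the category of countable acyclic modules. For \(A,B\) in~\(\Boot^G\) with even~\(A\), there is an exact sequence
\[
\Ext^1\bigl(F_0(A),F_1(B)\bigr)\into\KK^G_0(A,B)\prto\Hom\bigl(F_0(A),F_0(B)\bigr).
\]
\end{corollary}

\begin{proof}
Combine Proposition~\ref{pro:Gysin}, Theorem~\ref{the:dimension} and Lemma~\ref{lem:UCT}.
\end{proof}

\begin{remark}
The groups \(\Gamma^j_{H,H'}(M)\) are annihilated by \([H:H']\), by~\eqref{eq:norms}. So all modules are acyclic when \(|G|\) is inverted. Then \(\delta=0\), and Theorem~\ref{the:main} reduces to a classification by equivariant \(\K\)-theory alone, as in~\cite{MN1}.
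\end{remark}

\begin{example}
\label{exa:rotation}
Let~\(G\) be cyclic of order \(n\ge2\) with faithful character~\(t\). For \(a\ge1\) prime to~\(n\), let~\(A_a\) be the algebra of continuous functions on the circle, with~\(G\) rotating through~\(t^a\). For a suitable sign convention, \(A_a\) is the cone of \(1-t^a\colon\C\to\C\). So \(\delta(A_a)\) is the class of
\[
0\to M_1\to P_G\xrightarrow{1-t^a}P_G\to M_0\to0.
\]
The modules \(M_0\) and~\(M_1\) do not depend on~\(a\): the group \(M_0(H)\) is~\(\Z\) via the dimension, and \(M_1(H)\) is generated by the regular representation. Neither module is acyclic, so both have infinite projective dimension.

The resolution in the proof of Lemma~\ref{lem:resolution} gives \(\Ext^2(M_0,M_1)\cong\Z/n\), with generator \(\delta(A_1)\). Since \(1-t^a=(1-t)(1+t+\dotsb+t^{a-1})\), we have \(\delta(A_1)=a\cdot\delta(A_a)\). The only automorphisms of \(M_0\) and~\(M_1\) are~\(\pm1\). Hence \(A_a\) and~\(A_b\) are \(\KK^G\)-equivalent if and only if \(a\equiv\pm b\bmod n\). So the obstruction class cannot be dropped from the invariant.
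\end{example}

\section{Actions on Kirchberg algebras}
\label{sec:Kirchberg}

We use two results on pointwise outer actions of a finite group on Kirchberg algebras. First, by \cite[Section~6]{GS}, an invertible element in \(\KK_0^G(A,B)\) between two such actions is the class of a cocycle conjugacy if \(A\) and~\(B\) are stable. It is the class of a conjugacy if \(A\) and~\(B\) are unital and it maps \([1_A]\in\K_0^G(A)\) to~\([1_B]\). Secondly, by \cite[Theorem~2.1]{Meyer:actions}, any action on a separable nuclear \(\Cst\)-algebra is \(\KK^G\)-equivalent to a pointwise outer action on a stable Kirchberg algebra.

\begin{theorem}
\label{the:Kirchberg}
Let the Sylow \(p\)-subgroups of~\(G\) be cyclic for all \(p\nmid m\). Let \(A\) and~\(B\) be Kirchberg algebras with pointwise outer \(G\)-actions that belong to~\(\Boot^G_m\).
\begin{enumerate}
\item If \(A\) and~\(B\) are stable, then every isomorphism \(F\delta(A)\cong F\delta(B)\) is induced by a cocycle conjugacy.
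\item If \(A\) and~\(B\) are unital, then every isomorphism \(F\delta(A)\cong F\delta(B)\) that maps \([1_A]\) to~\([1_B]\) is induced by a conjugacy.
\end{enumerate}
Every fundamental triple \((M_0,M_1,\delta)\) of countable \(\Lambda[1/m]\)-modules occurs in~\textup{(1)}. It also occurs in~\textup{(2)}, with any given element of \(M_0(G)\) as the unit class.
\end{theorem}

\begin{proof}
Except for the last sentence, this follows from Theorem~\ref{the:main} and the results just quoted. Realise the triple by a pointwise outer action on a stable Kirchberg algebra~\(A\). Then \(A\rtimes G\) is simple and purely infinite, and the fixed-point algebra~\(A^G\) is a full corner in it. So any class in \(\K_0^G(A)\) is represented by a non-zero projection \(e\in A^G\). The corner~\(eAe\) is equivariantly Morita equivalent to~\(A\). It is a unital Kirchberg algebra with a pointwise outer action and the required unit class.
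\end{proof}

\subsection{Cuntz algebras}

The invariant can be made very explicit in examples. The following result concerns cyclic groups of any prime power order; see~\cite{Meyer:actions} for actions of groups of prime order on Cuntz algebras. Let~\(\Z_p\) denote the \(p\)-adic integers.

\begin{theorem}
Let~\(G\) be a cyclic \(p\)-group and let \(q>1\) be a power of~\(p\). Consider the pointwise outer actions of~\(G\) on \(\mathcal O_{q+1}\) that belong to~\(\Boot^G\) and for which all \(\K_i^H(\mathcal O_{q+1})\) are finite \(p\)-groups. Their conjugacy classes correspond bijectively to the principal ideals \((x)\subseteq R(G)\otimes\Z_p\) of finite index with \(\dim(x)\in q\Z_p^\times\). The ideal of an action is the annihilator of \([1]\in\K_0^G(\mathcal O_{q+1})\).
\end{theorem}

\begin{proof}
Let \(A=\mathcal O_{q+1}\) carry such an action, and let \(H\le G\). We use \eqref{eq:disc} and~\eqref{eq:orbit} for \(i=0\) and a faithful character~\(\chi\) of~\(H\). The map~\(r\) is injective because \(\K_1(A)=0\). The map \(r\circ u\) is onto because \([1]\) generates \(\K_0(A)\). So~\(r\) is bijective and~\(u\) is onto. Therefore, \(1-\chi\) is injective on \(\K_1^H(A)\), and \([1]\) generates its cokernel on \(\K_0^H(A)\). But \(1-\chi\) is nilpotent on these finite \(p\)-groups. Hence \(\K_1^H(A)=0\), and \([1]\) generates \(\K_0^H(A)\) over \(R(H)\).

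So~\(A\) is even and \([1]\) gives a surjection \(P_G\to F_0(A)\). Its kernel~\(J\) is acyclic and free over~\(\Z\), and hence projective by Theorem~\ref{the:dimension}. By~\eqref{eq:Hom}, the modules \(P_H\otimes\Z_p\) have local endomorphism rings. Thus \(J\otimes\Z_p\) is a finite direct sum of such modules by the Krull--Schmidt Theorem. Since \(J(1)\) has rank one and \(P_H(1)\) has rank \([G:H]\), we get \(J\otimes\Z_p\cong P_G\otimes\Z_p\). It follows that
\[
F_0(A)\cong(P_G\otimes\Z_p)/x(P_G\otimes\Z_p)
\]
for some \(x\in R(G)\otimes\Z_p\), with \([1]\) corresponding to~\(1\). The ideal \((x)\) is the annihilator of~\([1]\), and it has the stated properties. It determines \(F\delta(A)\) and the unit class, and hence the action by Theorem~\ref{the:Kirchberg}.

Conversely, let \((x)\) be as in the statement. Then~\(x\) has finite cokernel on each \(R(H)\otimes\Z_p\) and is therefore injective on \(P_G\otimes\Z_p\). Its cokernel~\(M\) is a finite acyclic module. Theorem~\ref{the:Kirchberg} realises \((M,0,0)\) with unit class~\(1\) on a unital Kirchberg algebra in the bootstrap class. This algebra has \(\K_1=0\) and \(\K_0=\Z/q\), generated by the unit. So it is \(\mathcal O_{q+1}\).
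\end{proof}

\subsection{Graph \texorpdfstring{$\Cst$}{C*}-algebras}

Let~\(V\) be a countable \(G\)-set. Let~\(\mathcal E\) be an equivariant bundle of finite-dimensional Hilbert spaces on \(V\times V\). Assume that it is \emph{row-finite}, that is, for each~\(v\) only finitely many \(\mathcal E_{v,w}\) are non-zero. Assume also that no row or column vanishes. Then~\(\mathcal E\) is an equivariant \(\Cst\)-correspondence over~\(c_0(V)\). Its Cuntz--Pimsner algebra~\(\mathcal O_{\mathcal E}\) is the \(\Cst\)-algebra of the graph with \(\dim\mathcal E_{v,w}\) edges from \(v\) to~\(w\). We call the induced action of~\(G\) \emph{quasi-free}.

The equivariant form of Pimsner's theorem \cite[Theorem~4.4 and Remark~4.10]{Pimsner} gives an exact triangle
\begin{equation}
\label{eq:Pimsner}
c_0(V)\xrightarrow{1-[\mathcal E]}c_0(V)\to\mathcal O_{\mathcal E}\to c_0(V)[1].
\end{equation}
This is an even presentation. So \(\delta(\mathcal O_{\mathcal E})\) is the class of the equivariant Pimsner sequence, in analogy with the computation for graph algebras in~\cite{BM}.

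\begin{theorem}
Let~\(G\) have cyclic Sylow subgroups. A pointwise outer action on a stable Kirchberg algebra~\(A\) is cocycle conjugate to a quasi-free action on a graph \(\Cst\)-algebra if and only if~\(A\) belongs to~\(\Boot^G\) and \(\K_1(A\rtimes H)\) is a free Abelian group for every \(H\le G\).
\end{theorem}

\begin{proof}
The conditions are necessary by~\eqref{eq:Pimsner}. Assume them, and choose an even presentation \(E_1\to E_0\to A\to E_1[1]\) with projective~\(E_0\). The module \(F_0(E_1)\) is acyclic, and it is free over~\(\Z\) by~\eqref{eq:four}. So~\(E_1\) is projective by Theorem~\ref{the:dimension}. Let \(V=\N\times X_G\). Then \(E_i\oplus c_0(V)\cong c_0(V)\) by the Eilenberg swindle. Hence~\(A\) is the cone of an endomorphism~\(\varphi\) of \(c_0(V)\) in~\(\KK^G\).

Write \(\varphi=[\mathcal E_-]-[\mathcal E_+]\) with row-finite equivariant bundles~\(\mathcal E_\pm\) on \(V\times V\). Enumerate the orbits in~\(V\) as \(O_1,O_2,\dotsc\). Add to both \(\mathcal E_+\) and~\(\mathcal E_-\) the constant bundle with fibre \(\C[G]\) on the union of the sets \(O_i\times O_j\) with \(|i-j|\le1\). On two copies of~\(V\), define
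\[
\mathcal E=\begin{pmatrix}1\oplus1&\mathcal E_+\\1&1\oplus\mathcal E_-\end{pmatrix},
\]
where~\(1\) is the trivial line bundle on the diagonal. Elementary row and column operations transform \([\mathcal E]-1\) into \(\id\oplus\varphi\). So \(\mathcal O_{\mathcal E}\) is \(\KK^G\)-equivalent to~\(A\) by~\eqref{eq:Pimsner}. The graph of~\(\mathcal E\) is strongly connected, has infinitely many vertices and has a vertex with two loops. Hence \(\mathcal O_{\mathcal E}\) is a non-unital Kirchberg algebra, see~\cite{KPR}, and so it is stable.

It remains to check that the action is pointwise outer. Let~\(v\) be a \(G\)-fixed vertex in the second copy of~\(V\). Since \(\mathcal E_{v,v}\) contains~\(\C[G]\), we may choose the edges so that there are loops \(e_h\), \(h\in G\), at~\(v\) with \(g\cdot s_{e_h}=s_{e_{gh}}\) for the generating partial isometries. Represent \(\mathcal O_{\mathcal E}\) on the \(\ell^2\)-space of the infinite paths that end in \(e_1e_1e_1\dotsb\). Then~\(s_{e_1}\) fixes a non-zero vector. For \(g\neq1\), the operator~\(s_{e_g}\) does not, because the ranges of its powers have trivial intersection. So \(s_{e_1}\) and \(g\cdot s_{e_1}\) are not unitarily equivalent, and~\(g\) acts by an outer automorphism. The result now follows from~\cite{GS}.
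\end{proof}

\end{document}
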